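\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cll}{{\scriptstyle\mathbf L}}
\newcommand{\clh}{{\scriptstyle\mathbf H}}
\newcommand{\FF}{\mathfrak F}
\newcommand{\XX}{\mathfrak X}
\newcommand{\hf}{\clh\FF}
\newcommand{\lhf}{\cll\clh\FF}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Climbing Kropholler's hierarchy by direct powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $\FF$ for the class of finite groups. By a $G$-complex we mean a CW-complex on which the group $G$ acts by permuting the cells, in such a way that an element preserving a cell fixes it pointwise. Kropholler's hierarchy \cite{k} is defined by the following recursion.
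\begin{itemize}
\item $\clh_0\FF=\FF$.
\item A group $G$ lies in $\clh_{\alpha+1}\FF$ if some finite dimensional contractible $G$-complex has all its stabilizers in $\clh_\alpha\FF$.
\item $\clh_\alpha\FF=\bigcup_{\beta<\alpha}\clh_\beta\FF$ when $\alpha$ is a non-zero limit ordinal.
\end{itemize}
Actions on a point show that these classes increase with $\alpha$, and their union is denoted by $\hf$. Given a class $\XX$, a group lies in $\cll\XX$ if each of its finite subsets lies in a subgroup belonging to $\XX$. We write $<$ for strict inclusion and $\omega_1$ for the least uncountable ordinal. The purpose of this note is to give a short proof of the following theorem of Januszkiewicz, Kropholler and Leary \cite[Theorem 1.1]{jkl}.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(i)] If $\alpha\le\omega_1$ then $\clh_\alpha\FF<\clh_{\alpha+1}\FF$.
\item[(ii)] $\cll\clh_{\omega_1}\FF=\lhf$.
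\item[(iii)] If $\alpha<\omega_1$ then $\cll\clh_\alpha\FF<\lhf$.
\end{enumerate}
\end{theorem}

We know of two earlier proofs. Both embed a given countable $\hf$-group in $\hf$-groups of a special kind by means of small cancellation theory.
\begin{itemize}
\item The original proof starts from the hyperbolic groups with strong fixed point properties that were built in \cite{abjlms} from simplices of finite $p$-groups. The given group is embedded in relatively hyperbolic quotients of these by a theorem of Arzhantseva, Minasyan and Osin \cite{amo}. Relative Rips complexes \cite{d} then show that the quotients lie in $\hf$.
\item Fournier-Facio and Sun \cite[Theorem M]{ffs} combine small cancellation over acylindrically hyperbolic groups with homological control coming from Dehn filling. They obtain examples which are also torsion-free and simple.
\end{itemize}

Our proof uses only amalgamated products, Smith's theorem and the nerve theorem. The point is that no global fixed point is needed: it is enough that one of many commuting copies of the given group should fix a point. This is automatic for a group $G$ generated by two finite $2$-subgroups. In consequence, if such a group lies outside $\clh_\alpha\FF$, then
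\[
G*G^2*G^3*\cdots
\]
lies outside $\clh_{\alpha+1}\FF$, where $G^n$ denotes the direct power. A single amalgamation embeds any countable $\hf$-group in an $\hf$-group of this kind, so the step can be repeated.

The ingredients have the following antecedents. The transfinite induction by free products is taken from \cite{jkl}. The fixed point result, Proposition \ref{fix}, adapts Bridson's product lemma for CAT(0) spaces \cite[Proposition 3.4 and Corollary 3.5]{bridson}, with Smith theory in place of convexity. Smith theory is combined with Helly-type and nerve arguments in a similar way in \cite{abjlms} and \cite{ln}. Proposition \ref{embed} is a variant of the Higman--Neumann--Neumann embedding \cite{hnn}; embeddings in groups generated by two elements of finite order go back to Levin \cite{levin}. The new step is to use these ideas together, which removes hyperbolic geometry from the proof altogether. We do not recover the torsion-free examples of \cite{ffs}, nor the variant \cite[Theorem 4.1]{jkl} for other base classes, which need not be closed under direct products.

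Section 2 recalls some routine facts about the hierarchy. The two propositions are proved in Section 3, and Theorem \ref{main} is deduced in Section 4.

\section{Review of the elementary properties of $\hf$}

The facts in this section are well known (see \cite{k} and \cite[Section 4]{jkl}), and we include proofs for completeness. Any set of $\hf$-groups is contained in a single $\clh_\alpha\FF$. Hence a group $G$ lies in $\hf$ as soon as some finite dimensional contractible $G$-complex has all its stabilizers in $\hf$.

\begin{lemma}\label{closure}
Each class $\clh_\alpha\FF$ is subgroup closed. The class $\hf$ contains the free groups, and it is closed under arbitrary free products, amalgamated products of two groups, and finite direct products.
\end{lemma}

\begin{proof}
The first statement follows by restricting actions and using induction on $\alpha$. A free group acts freely on a tree. A free or amalgamated product acts on its Bass--Serre tree, and each stabilizer is conjugate to a subgroup of a factor \cite[Chapter I]{serre}.

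For direct products, suppose that $K$ is a group with $K\times S\in\hf$ for all finite groups $S$. Then $K\times G\in\hf$ for all $G\in\clh_\alpha\FF$, by induction on $\alpha$: on any $G$-complex, $K\times G$ acts through $G$ with stabilizers $K\times G_x$. The supposition holds when $K$ is finite, so the product of a finite group and an $\hf$-group lies in $\hf$. The supposition therefore holds for every $K\in\hf$.
\end{proof}

\begin{lemma}\label{countable}
Every countable $\hf$-group lies in $\clh_{\omega_1}\FF$.
\end{lemma}

\begin{proof}
We prove this for countable $G\in\clh_\alpha\FF$ by induction on $\alpha$. Only the case $\alpha=\beta+1$ needs an argument. Let $X$ be a finite dimensional contractible $G$-complex with stabilizers in $\clh_\beta\FF$, and let $c\colon X\times[0,1]\to X$ be a homotopy from the identity to a constant map. Let $Y_0$ be the orbit of a vertex. Since $G$ is countable and compact sets lie in finite subcomplexes, we can choose successively countable $G$-invariant subcomplexes $Y_{k+1}\supseteq c(Y_k\times[0,1])$. Their union $Y$ is a countable $G$-complex, and $c$ restricts to a contraction of $Y$. By induction, each of the countably many cell stabilizers of $Y$ lies in $\clh_\gamma\FF$ for some countable $\gamma$. A single countable $\gamma$ serves for all of them, and then $G\in\clh_{\gamma+1}\FF$.
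\end{proof}

\section{Groups generated by two finite $2$-subgroups}

We first show that these groups are plentiful in $\hf$.

\begin{proposition}\label{embed}
Every countable $\hf$-group $H$ embeds in an $\hf$-group $G$ which is generated by two finite $2$-subgroups.
\end{proposition}

\begin{proof}
Let $L=\langle a,b\mid a^4=b^2=1\rangle$. By the normal form theorem for free products, the involutions $b_j=a^jba^{-j}$, $0\le j\le3$, generate a free product of four groups of order $2$. The subgroup $\langle b_1,b_2,b_3\rangle$ contains the free group with basis $b_1b_2,\,b_1b_3$, and so it contains a free group of countably infinite rank. We can therefore choose elements $x_h,y_h\in L$, indexed by $h\in H$, which together freely generate a free group $F$ with $\langle b,F\rangle=\langle b\rangle*F$.

In $H*L$ put $z_h=hy_h$, and let $U$ be the subgroup generated by $b$ and all the $x_h$ and $z_h$. The retraction $H*L\to L$ sends $b,x_h,z_h$ to $b,x_h,y_h$, so every relation among these generators of $U$ is a consequence of $b^2=1$. We may thus let a group $\langle t\rangle$ of order $2$ act on $U$ by fixing $b$ and interchanging $x_h$ with $z_h$ for each $h$. Define
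\[
G=(H*L)*_U\bigl(U\rtimes\langle t\rangle\bigr).
\]
Eliminating the generators $z_h=tx_ht$ shows that $U\rtimes\langle t\rangle$ is the free product of the Klein four-group $\langle b,t\rangle$ and the free group on the $x_h$. Hence $G\in\hf$ by Lemma \ref{closure}. The group $G$ contains $H$, and it is generated by $H$, $L$ and $t$. Since $h=tx_ht\,y_h^{-1}\in\langle L,t\rangle$ for all $h\in H$, it is generated by the two subgroups $\langle a\rangle$ and $\langle b,t\rangle$, each of order $4$.
\end{proof}

For the fixed point property we need two classical results. Homology is taken with coefficients in $\F_2$, and a complex is called \emph{acyclic} if it has the homology of a point. In particular, acyclic complexes are non-empty.
\begin{itemize}
\item \emph{Smith's theorem} \cite[Section VII.10]{brown}. If $P$ is a finite $2$-group and $X$ is a finite dimensional acyclic $P$-complex, then the fixed subcomplex $X^P$ is acyclic.
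\item \emph{The nerve theorem} \cite[Section VII.4]{brown}. Let a CW-complex $Y$ be the union of a finite family of subcomplexes, and suppose that every non-empty intersection of members of the family is acyclic. Then $Y$ has the homology of the nerve, that is, of the simplicial complex whose simplices are the subfamilies with non-empty intersection. (The proof, by the collapse of the Mayer--Vietoris spectral sequence, is the same over $\F_2$ as over $\Z$.)
\end{itemize}

\begin{proposition}\label{fix}
Let $G$ be a group generated by two finite $2$-subgroups, and let $X$ be a contractible $G^{n+1}$-complex of dimension at most $n$. Then one of the $n+1$ direct factors fixes a point of $X$.
\end{proposition}

\begin{proof}
Write the factors as $\langle A_i,B_i\rangle$, $0\le i\le n$, where $A_i$ and $B_i$ are finite $2$-groups, and suppose that no factor fixes a point. Consider the family of $2n+2$ subcomplexes
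\[
X^{A_0},\,X^{B_0},\ \dots,\ X^{A_n},\,X^{B_n},
\]
and let $Y$ be its union. A subfamily which includes both $X^{A_i}$ and $X^{B_i}$ for some $i$ has empty intersection. For any other subfamily the subgroups involved lie in distinct factors, so they generate a finite $2$-group $P$. The intersection is then $X^P$, which is acyclic by Smith's theorem.

The nerve is therefore the join of $n+1$ copies of $S^0$, which is an $n$-sphere, and the nerve theorem gives $\widetilde H_n(Y)\ne0$. But in the exact sequence
\[
H_{n+1}(X,Y)\longrightarrow\widetilde H_n(Y)\longrightarrow\widetilde H_n(X)
\]
the first term vanishes because $\dim X\le n$, and the last vanishes because $X$ is contractible. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{theorem}\label{examples}
For each ordinal $\alpha\le\omega_1$ there is a group $K_\alpha\in\hf\setminus\clh_\alpha\FF$, and $K_\alpha$ can be taken countable if $\alpha<\omega_1$.
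\end{theorem}

\begin{proof}
We use induction on $\alpha$, starting with $K_0=\Z$.

At a non-zero limit ordinal $\alpha$, let $K_\alpha$ be the free product of the $K_\beta$ with $\beta<\alpha$. This group is countable if $\alpha$ is. By Lemma \ref{closure} it lies in $\hf$, and it lies in no $\clh_\beta\FF$ with $\beta<\alpha$ because it contains $K_\beta$. So it is not in $\clh_\alpha\FF$.

Now let $\alpha=\beta+1$. Then $\beta<\omega_1$, so $K_\beta$ is countable. Embed $K_\beta$ in a group $G$ as in Proposition \ref{embed}, and put
\[
K_\alpha=G*G^2*G^3*\cdots.
\]
This group is countable, and it lies in $\hf$ by Lemma \ref{closure}. Let $X$ be any contractible $K_\alpha$-complex of finite dimension $n$. Applying Proposition \ref{fix} to the subgroup $G^{n+1}$, we find a stabilizer which contains a copy of $G$, and hence a copy of $K_\beta$. This stabilizer is not in $\clh_\beta\FF$. Therefore $K_\alpha\notin\clh_{\beta+1}\FF$.
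\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\clh_\alpha\FF=\clh_{\alpha+1}\FF$, then the recursion gives $\clh_\gamma\FF=\clh_\alpha\FF$ for all $\gamma\ge\alpha$, and so $\hf=\clh_\alpha\FF$. Theorem \ref{examples} rules this out for every $\alpha\le\omega_1$, which proves (i).

Since the classes $\clh_\alpha\FF$ and $\hf$ are subgroup closed, a group lies in $\cll\clh_\alpha\FF$ or $\lhf$ exactly when all its finitely generated subgroups lie in $\clh_\alpha\FF$ or $\hf$ respectively. Part (ii) is now immediate from Lemma \ref{countable}.

Finally, let $\alpha<\omega_1$. Proposition \ref{embed} embeds $K_\alpha$ in a finitely generated $\hf$-group $G$. As $G$ contains $K_\alpha$, it is not in $\clh_\alpha\FF$. Being finitely generated, it is not in $\cll\clh_\alpha\FF$ either. This proves (iii).
\end{proof}

\end{document}
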